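\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\sv}{\langle \sigma v \rangle}

\begin{document}

\title{Lower bounds on indirect detection signatures of non-thermally produced dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive lower bounds on the annihilation signal of dark matter which is overproduced
non-thermally and then annihilates down to its present abundance.
The relic abundance obeys two exact variational principles, valid for any source,
expansion history and cross section.
They show that the best-timed sudden decay formula is always a lower bound,
and is never too small by more than the sharp factor $(3+\sqrt5)/2$.
If an exponential decay injects $R$ times the final abundance, the signal exceeds the usual estimate
by a factor growing as $\sqrt{2\ln R}$, which we bound for any energy fraction of the decaying field.
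For $R\geq 10^4$ and velocity-independent annihilation into quarks or weak bosons,
Planck alone then requires a decay temperature above 1.4~GeV, for any dark matter mass and halo profile.
Dwarf galaxy limits raise this to about 4--13~GeV at three benchmark points.
\end{abstract}

\maketitle

\section{Introduction}

Observations constrain two properties of an annihilating dark matter particle.
(1) Its density is $\Omega_{\rm DM}h^2=0.120$ \cite{Planck}, or
$\rho_{\rm DM}/s=4.37\times10^{-10}$~GeV in terms of the entropy density $s$.
(2) Its annihilation rate is limited by the cosmic microwave background (CMB), gamma rays and cosmic rays.
The relation between the two depends on how the particle was produced.

In supersymmetric (SUSY) models the standard candidate is a neutralino,
as the lightest SUSY particle (LSP).
Thermal freeze-out would fix its cross section at $\sv\simeq2\times10^{-26}~{\rm cm^3/s}$.
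However, these models often contain a long-lived field $\chi$, such as a modulus or the gravitino,
whose decay creates far too many LSPs \cite{Moroi}.
The excess must then annihilate away.
If an abundance $Y_0$ is injected instantaneously at the temperature $T_\chi$,
the surviving number-to-entropy ratio is
\begin{equation}
	Y_{\rm sd}=\left[\frac1{Y_0}+U_0\right]^{-1},\quad
	U_0=\sqrt{\frac{8\pi^2g_*}{45}}\,\sv_0M_PT_\chi. \label{sudden}
\end{equation}
Here $\sv_0$ is the cross section at low velocity, $g_*$ counts the relativistic degrees of freedom
at $T_\chi$, and $M_P=2.435\times10^{18}$~GeV.

Nagai and Nakayama \cite{NN} used Eq.~(\ref{sudden}) to argue that a low $T_\chi$ implies large
gamma-ray and positron fluxes, and that $T_\chi\lesssim1$~GeV could be tested.
Their detection rates came from scans of anomaly and mirage mediation models,
and their gamma-ray flux varied by more than two orders of magnitude with the halo profile.
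The error of the sudden decay approximation was not controlled.

Thus our aim is to replace this estimate by inequalities which follow from the Boltzmann equation itself.
First, we bound the relic abundance from both sides, with optimal constants,
for an arbitrary source and expansion history [Eq.~(\ref{sandwich})].

Second, for an exponential decay we obtain a closed-form lower bound on the annihilation signal
[Eq.~(\ref{floor})].
It includes entropy production and the QCD transition, and it does not depend on the LSP mass.
For typical moduli it is three to four times larger than the signal predicted by Eq.~(\ref{sudden}).

Third, we show that the bound survives, in a weaker form, near an $s$-channel resonance,
however the resonance mass is tuned.

Much related work has appeared since Ref.~\cite{NN}.
Gamma-ray data exclude non-thermal winos as all of the dark matter \cite{Cohen,Fan},
and non-thermal Higgsinos below 300~GeV \cite{Aparicio}.
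For such neutralinos they require decay temperatures of order 1~GeV or more
\cite{Fan,Easther,Blinov,Aparicio}.
The model-independent bound closest to ours is that of Ref.~\cite{Allahverdi}.
It was obtained from dwarf galaxies in the sudden decay approximation,
and it weakens with increasing LSP mass.
The Boltzmann equations have also been integrated numerically for particular models
\cite{Nagano,Fan,Blinov,Fukuda}.
Such calculations contain the enhancement discussed here at each computed point, and we do not correct them.
On the analytic side there are asymptotic solutions for thermal freeze-out \cite{Bender}
and approximate solutions with a source \cite{Drees,Hindmarsh}.
In particular, the quasi-static approximation of Refs.~\cite{Cheung,Kane} already indicates
a logarithmic dependence on the branching ratio.
What we add are proven bounds which hold at once for all histories and particle models in a stated class.

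Sec.~\ref{sec:NT} contains the bounds on the relic abundance.
They are compared with observations in Sec.~\ref{sec:detection},
and we conclude in Sec.~\ref{sec:conclusion}.
All tabulated values are direct evaluations of the closed formulas in the text.

\section{Nonthermal production of dark matter} \label{sec:NT}

We call the dark matter particle the LSP and denote its mass by $m_{\rm L}$,
although we only assume that it is stable, self-conjugate and annihilates in pairs.
Several kinds of sources may act together.

{\it (1) Unstable particles : }
Gravitinos, moduli and saxions decay exponentially,
so that they supply LSPs long after their mean lifetime.

{\it (2) Q-balls : }
A Q-ball evaporates from its surface \cite{Qball} and disappears after a finite time.

{\it (3) Thermal bath : }
Inverse annihilation creates LSPs at the rate $\sv n_{\rm eq}^2$ per volume.

Let $Q(t)\geq0$ be the total production rate per volume, so that
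\begin{equation}
	\dot n_{\rm L}+3Hn_{\rm L}=Q-\sv n_{\rm L}^2 .
\end{equation}
Here $n_{\rm L}$ includes coannihilation partners, and $\sv$ is averaged over the actual
distribution of species and momenta. It may be any positive function of time.
We define $Y=n_{\rm L}a^3/S$, where $a$ is the scale factor and the constant $S$ is the
{\it final} comoving entropy. Then, even while entropy is being produced,
\begin{equation}
	\dot Y=q-kY^2,\qquad q=\frac{Qa^3}{S},\qquad k=\frac{\sv S}{a^3}. \label{Riccati}
\end{equation}
We start at a time $t_i$ with $Y=Y_i>0$, the case $Y_i=0$ following by continuity.
Let
\begin{equation}
	N(t)=\int_t^\infty q\,dt',\qquad U(t)=\int_t^\infty k\,dt' ,
\end{equation}
which we assume to be finite, and let $Y_i$ be added to $N$ at $t=t_i$.
Since $\dot Y\leq q$ and $d(1/Y)/dt\leq k$, the abundance tends to a finite positive value $Y_\infty$.

\subsection{Variational solution}

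For any functions $P(t)$ and $J(t)$, Eq.~(\ref{Riccati}) gives the identities
\begin{gather}
	\frac{d}{dt}(YP^2)=qP^2+\frac{\dot P^2}{k}-k\Big(YP-\frac{\dot P}{k}\Big)^2,\\
	\frac{d}{dt}\frac{J^2}{Y}=kJ^2+\frac{\dot J^2}{q}-q\Big(\frac JY-\frac{\dot J}{q}\Big)^2 .
\end{gather}
Where $q=0$ we require $\dot J=0$ and omit the terms containing $q$.
We integrate with $P(\infty)=J(\infty)=1$ and drop the last terms, which are never positive.
They vanish for $P=\exp(-\int_t^\infty kY dt')$ and $J=YP/Y_\infty$, respectively.
Hence we have exactly
\begin{gather}
	Y_\infty=\min_P\Big[Y_iP(t_i)^2+\int_{t_i}^\infty\Big(qP^2+\frac{\dot P^2}{k}\Big)dt\Big],
	\label{varP}\\
	\frac1{Y_\infty}=\min_J\Big[\frac{J(t_i)^2}{Y_i}
	+\int_{t_i}^\infty\Big(\frac{\dot J^2}{q}+kJ^2\Big)dt\Big]. \label{varJ}
\end{gather}
The optimal $P(t)$ is the probability that an LSP present at time $t$ survives until today.
The optimal $J(t)$ is the fraction of today's LSPs which were produced before $t$.
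Any trial $P$ gives an upper bound on the relic abundance, and any trial $J$ gives a lower bound.

Completing the square in a Riccati equation is a classical device, and
Eqs.~(\ref{varP}) and (\ref{varJ}) have the form of the Dirichlet and Thomson principles
for electric networks \cite{Doyle}.
We have not found them applied to relic abundances.

\subsection{Arbitrary sources}

Fix a time $t$, and take $J(t')=1-N(t')/N(t)$ for $t'>t$ and $J=0$ earlier.
The source terms in Eq.~(\ref{varJ}) add up to $1/N(t)$, and $\int kJ^2dt'\leq U(t)$.
Therefore $Y_\infty\geq Y_*$, where
\begin{equation}
	Y_*\equiv\sup_t\left[\frac1{N(t)}+U(t)\right]^{-1}. \label{Ystar}
\end{equation}
This is the sudden decay formula applied to the LSPs produced after $t$, with $t$ chosen optimally.

To bound $Y_\infty$ from above, put $x(t)=\max\{0,1-Y_*U(t)\}$.
Where $x>0$ we have $\dot x=Y_*k$, and Eq.~(\ref{Ystar}) gives $N\leq Y_*/x$.
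For $P=x^n$ with $n>1$ we find
\begin{equation}
	\int\frac{\dot P^2}{k}dt=n^2Y_*\int_{x_i}^1x^{2n-2}dx\leq\frac{n^2Y_*}{2n-1},
\end{equation}
where $x_i=x(t_i)$. After integration by parts, the source terms in Eq.~(\ref{varP}) become
\begin{equation}
\begin{split}
	&N(t_i)x_i^{2n}+\int N\,d(x^{2n})\\
	&\quad\leq Y_*x_i^{2n-1}+2nY_*\int_{x_i}^1x^{2n-2}dx\leq\frac{2nY_*}{2n-1}.
\end{split}
\end{equation}
The sum $n(n+2)Y_*/(2n-1)$ is smallest at $n=\varphi\equiv(1+\sqrt5)/2$.
Thus, for every source and every expansion history,
\begin{equation}
	Y_*\leq Y_\infty\leq\frac{3+\sqrt5}{2}\,Y_* . \label{sandwich}
\end{equation}
Two-sided estimates of this general type are known in the spectral theory of strings \cite{Kotani}.

Neither constant can be improved. A single burst gives $Y_\infty=Y_*$.
For the other extreme, use units with $Y_*=1$, start from $Y=0$ at $x=x_i$,
and take $q\,dt=dx/x^2$, followed by a burst of unit size as $x\to1$.
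Then $N=1/x$, which is consistent with $Y_*=1$.
Before the burst, $v=xY$ obeys $dv/d\ln x=1+v-v^2$, so that $v(1)\to\varphi$ as $x_i\to0$.
The burst then gives $Y_\infty\to\varphi+1=(3+\sqrt5)/2$.

We can also see when the abundance saturates as the source is scaled up with $k(t)$ fixed.
If the source stops at a time $t_e$, as for Q-balls, the trial function $P=1-U/U(t_e)$ for $t>t_e$
gives $Y_\infty\leq1/U(t_e)$. By Eq.~(\ref{Ystar}) this value is approached for a strong source.
If the source never stops, $Y_*$ grows without limit.
The saturation in Eq.~(\ref{sudden}) therefore does not occur for an exponential decay.

\subsection{Expansion history around the decay} \label{sec:history}

Now let $\chi$ be non-relativistic matter with the decay rate $\Gamma_\chi$, and put $z=\Gamma_\chi t$.
It may carry any fraction of the energy density.
Any number of other matter components may be present, provided that they decay at least as fast.
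All of them are taken to be present from $z=0$, where $1/H=0$, and to decay into the plasma.
We neglect the energy density of the LSPs and treat the subsequent radiation era as lasting forever.
The decay temperature is defined by
\begin{equation}
	\rho_r(T_\chi)=\frac{\pi^2}{30}g_*(T_\chi)T_\chi^4=3M_P^2\Gamma_\chi^2 . \label{Tchi}
\end{equation}
For the plasma we assume only that $g_*(T)$ is non-decreasing, and that its pressure obeys
\begin{equation}
	w_0\leq \frac{p_r}{\rho_r}\leq\frac13,\qquad 0\leq\frac{dp_r}{d\rho_r}\leq\frac13 .
\end{equation}
A constant $g_*$ corresponds to $w_0=1/3$.
For the standard model we take $w_0=1/5$, since $p_r/\rho_r$ has a minimum of about 0.23
at the QCD transition \cite{Borsanyi}.

Let $\rho$ and $p$ be the total density and pressure, and $\Omega$ the fraction of $\rho$ in matter.
The Friedmann equations give
\begin{equation}
	\frac{d}{dt}\frac1H=\frac32\Big(1+\frac p\rho\Big), \label{Hdot}
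\end{equation}
and hence $1/(2t)\leq H\leq2/(3t)$.
Energy conservation gives $d\ln\Omega/dt\leq-\Gamma_\chi+H(1-\Omega)$.
Put $\ell=-\ln\Omega\geq0$. Since $1-\Omega\leq\ell$, we have $d\ell/dz\geq1-2\ell/(3z)$,
or $d(z^{2/3}\ell)/dz\geq z^{2/3}$. Therefore
\begin{equation}
	\Omega\leq\omega(z)\equiv e^{-3z/5}.
\end{equation}
Inserting $p/\rho\geq w_0(1-\omega)$ into Eq.~(\ref{Hdot}), we obtain
\begin{equation}
	\frac{\Gamma_\chi}{H}\geq b(z-z_0),\quad b=\frac{3(1+w_0)}2,\quad z_0=\frac{5w_0}{3(1+w_0)} .
	\label{Hbound}
\end{equation}

Next we bound the entropy which is still to be produced.
Define a temperature $\theta$ by $\rho_r(\theta)=\rho$. It is not smaller than the plasma temperature.
Let $\tilde s=s(\theta)$ and $\Delta p=p_r(\theta)-p$, so that $0\leq\Delta p\leq\Omega\rho/3$.
From $\theta\,d\tilde s=d\rho$ and $\theta\tilde s=\rho+p_r(\theta)\geq\rho$ we find
\begin{equation}
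	0\leq\frac{d}{dt}\ln(a^3\tilde s)=\frac{3H\Delta p}{\theta\tilde s}\leq H\Omega .
\end{equation}
Since $a^3\tilde s\to S$ at late times, integration with $H\leq2/(3t)$ gives
\begin{equation}
	\tilde s\leq\frac S{a^3}\leq\tilde s\,\exp\Big(\frac{10\,\omega}{9z}\Big). \label{entropy}
\end{equation}
We also have $-2M_P^2\dot H=\theta\tilde s-\Delta p\geq\theta\tilde s(1-\omega/3)$.
For $z\geq5/3$ the two corrections combine as $e^{-10\omega/(9z)}(1-\omega/3)\geq1-\omega$, so that
\begin{equation}
	k\,dt\leq\frac{2M_P^2\sv}{1-\omega(z)}\,\frac{|dH|}{\theta}. \label{kdt}
\end{equation}

At these times $H<\Gamma_\chi$, and the monotonicity of $g_*$ implies
$\theta\geq T_\chi(H/\Gamma_\chi)^{1/2}$.
Suppose that
\begin{equation}
	\sv\leq\kappa\sv_0\quad\text{for}\quad z\geq L, \label{kappa}
\end{equation}
where $L\geq5/3$ will be chosen below.
Velocity-independent annihilation has $\kappa=1$.
We integrate Eq.~(\ref{kdt}) and note that $4M_P^2\sv_0\Gamma_\chi/T_\chi=U_0$.
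For $z\geq L$ the result is
\begin{equation}
	U(z)\leq\frac{\kappa U_0\,(H/\Gamma_\chi)^{1/2}}{1-\omega(L)}
	\leq\frac{\kappa U_0}{[1-\omega(L)]\sqrt{b(z-z_0)}} . \label{Ubound}
\end{equation}

\subsection{Abundance from an exponential decay}

Let $Y_0$ be the total abundance of LSPs emitted by $\chi$.
Whatever other sources are present, we have $q\geq\Gamma_\chi Y_0e^{-z}$.
We define the overproduction factor $R$, and fix $L$, by
\begin{equation}
	R\equiv\frac{Y_0}{Y_\infty}=2Le^{L}.
\end{equation}
The condition $L\geq5/3$ holds for $R\geq18$, which we assume from now on.

In Eq.~(\ref{varJ}) we take $J=1-e^{-(z-L)}$ for $z>L$ and $J=0$ earlier.
The source term is at most $e^L/Y_0=1/(2LY_\infty)$.
Integrating the other term by parts, we get
\begin{equation}
	\frac1{Y_\infty}\Big(1-\frac1{2L}\Big)\leq\int U\,d(J^2). \label{step}
\end{equation}
Regard $J^2$ as a probability distribution function, and put $X=z-z_0$ and $D=L-z_0$.
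Then $X\geq D$, and $X$ has the mean $\mu=D+3/2$ and the variance $5/4$.
Averaging the identity
\begin{equation}
	\frac1X=\frac1\mu-\frac{X-\mu}{\mu^2}+\frac{(X-\mu)^2}{\mu^2X}
\end{equation}
and using the Cauchy-Schwarz inequality, we find
\begin{equation}
	\langle X^{-1/2}\rangle^2\leq\langle X^{-1}\rangle\leq\frac1\mu+\frac{5}{4\mu^2D}
	\leq\Big(\mu-\frac5{4D}\Big)^{-1}.
\end{equation}
Together with Eqs.~(\ref{Ubound}) and (\ref{step}), this gives
\begin{gather}
	Y_\infty\geq\frac{E_-(R)}{\kappa U_0}, \label{lower}\\
	E_-=\Big(1-\frac1{2L}\Big)\big(1-e^{-3L/5}\big)\sqrt{b\Big(D+\frac32-\frac5{4D}\Big)} .
\end{gather}
Each factor in $E_-$ increases with $R$, so it is enough to know a lower bound on $R$.

This bound is nearly saturated.
To see this, let $g_*$ and $\sv$ be constant, and let $\chi$ be the only source after $z=L'\equiv L+\ln2$.
From Eq.~(\ref{entropy}) and $H\geq1/(2t)$ we have
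\begin{equation}
	k\geq\sv_0\tilde s=U_0\Gamma_\chi\Big(\frac H{\Gamma_\chi}\Big)^{3/2}
	\geq\frac{U_0\Gamma_\chi}{(2z)^{3/2}} .
\end{equation}
In Eq.~(\ref{varP}) we take $P=1-\sqrt{L'/z}$ for $z>L'$ and $P=0$ earlier.
Then $\int\dot P^2k^{-1}dt\leq\sqrt{2L'}/U_0$.
Since $P\leq(z-L')/(2L')$, the source term is at most $Y_0e^{-L'}/(2L'^2)=Y_\infty L/(2L'^2)$.
Hence
\begin{equation}
	Y_\infty\leq\frac{E_+(R)}{U_0},\qquad E_+=\frac{\sqrt{2L'}}{1-L/(2L'^2)} . \label{upper}
\end{equation}
For constant $g_*$ we have $b=2$, so that $E_\pm^2=2L+O(1)$ and
\begin{equation}
	(U_0Y_\infty)^2=2\ln R-2\ln\ln R+O(1),
\end{equation}
uniformly in the energy fraction of $\chi$.
In contrast, Eq.~(\ref{sudden}) always gives $U_0Y_{\rm sd}<1$.
The reason is that the surviving LSPs are emitted about $L$ lifetimes late,
when the universe is colder and annihilation is less efficient.

Table~\ref{tab:E} lists $E_\pm$.
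For $R\geq10^4$ and constant $g_*$ the two bounds fix the abundance to within $\pm8\%$,
whether or not $\chi$ dominates the universe.

\begin{table}[htbp]
\begin{ruledtabular}
\begin{tabular}{ccccc}
$R$ & $L$ & $E_-$ ($w_0=\frac15$) & $E_-$ ($w_0=\frac13$) & $E_+$ \\ \hline
$10^2$ & 2.86 & 1.72 & 1.77 & 3.01 \\
$10^3$ & 4.67 & 2.66 & 2.77 & 3.57 \\
$10^4$ & 6.63 & 3.36 & 3.51 & 4.08 \\
$10^5$ & 8.66 & 3.92 & 4.10 & 4.56 \\
$10^6$ & 10.75 & 4.39 & 4.60 & 4.99
\end{tabular}
\end{ruledtabular}
\caption{Bounds on $U_0Y_\infty$ for $\kappa=1$, rounded outward.
The third column applies to the standard model plasma, and the last two to constant $g_*$.}
\label{tab:E}
\end{table}

Large values of $R$ are typical.
Consider a modulus with $\Gamma_\chi=c\,m_\chi^3/(4\pi M_P^2)$ which dominates the universe
and has the branching fraction $B$ into pairs of SUSY particles.
The usual estimate $Y_0\sim3BT_\chi/(2m_\chi)$ gives
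\begin{equation}
	R\sim2\times10^5\,Bc^{1/3}\Big(\frac{m_{\rm L}}{300~{\rm GeV}}\Big)
	\Big(\frac{T_\chi}{1~{\rm GeV}}\Big)^{1/3},
\end{equation}
if the LSP is all of the dark matter.
We use this only to motivate $R\geq10^4$ as a reference value.

\section{Detection signatures of nonthermal dark matter} \label{sec:detection}

Let $f=m_{\rm L}Y_\infty/(\rho_{\rm DM}/s)$ be the fraction of the dark matter made of LSPs.
We assume that they trace the total dark matter distribution.

\subsection{Direct detection}

The nuclear recoil rate is proportional to $f$ times the scattering cross section.
So is the neutrino flux from the Sun, once capture and annihilation balance.
For a given particle model and $T_\chi$, Eq.~(\ref{lower}) raises both by at least $E_-/\kappa$
relative to Eq.~(\ref{sudden}).
No model-independent lower bound follows, because the relic abundance does not fix
the scattering cross section \cite{NN}.

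\subsection{Indirect detection}

Annihilation releases the power $\rho_{\rm DM}^2{\cal A}$ per volume, where
\begin{equation}
	{\cal A}\equiv f^2\,\frac{\sv_0}{m_{\rm L}} .
\end{equation}
This quantity normalizes the CMB, gamma-ray and positron signals alike.
Eq.~(\ref{lower}) is equivalent to
\begin{equation}
	{\cal A}\geq\frac{fE_-(R)}{\kappa}\sqrt{\frac{45}{8\pi^2g_*}}\,
	\frac{1}{M_PT_\chi\,(\rho_{\rm DM}/s)} , \label{floor}
\end{equation}
which is our main result. The LSP mass has dropped out.
For $T_\chi\leq20$~GeV we have $g_*\leq86.25$ \cite{Borsanyi}, and hence
\begin{equation}
	{\cal A}\geq8.9\times10^{-28}~\frac{\rm cm^3}{\rm s~GeV}\;
	\frac{fE_-(R)}{\kappa}\Big(\frac{1~{\rm GeV}}{T_\chi}\Big). \label{floornum}
\end{equation}
Any experimental upper limit on ${\cal A}$ is thus a lower limit on $T_\chi$.

For a subdominant LSP it is more natural to fix $m_{\rm L}$ and $\sv_0$ and let $f$ vary.
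The signal is then proportional to $Y_\infty^2$, and exceeds the sudden decay value
by at least $(E_-/\kappa)^2$. This factor is larger than 11 for $R\geq10^4$ and $\kappa=1$.

\subsubsection{Energy injection into the CMB}

Planck finds $f_{\rm eff}{\cal A}<3.2\times10^{-28}~{\rm cm^3\,s^{-1}\,GeV^{-1}}$
at 95\% confidence level \cite{Planck}.
Combinations with recent ground-based data give limits of similar size \cite{SPT}.
The deposition efficiency is $f_{\rm eff}\simeq0.15$--$0.2$ for annihilation into quarks or weak bosons,
with little mass dependence \cite{Slatyer}.
Eq.~(\ref{floornum}) then gives
\begin{equation}
	T_\chi>1.4~{\rm GeV}\;\frac f\kappa\Big(\frac{f_{\rm eff}}{0.15}\Big)
	\Big(\frac{E_-(R)}{3.36}\Big). \label{CMB}
\end{equation}
No halo profile, boost factor or cosmic-ray propagation model enters.
Thus, for $f=\kappa=1$ and $R\geq10^3$, the CMB excludes the whole range $T_\chi\leq1$~GeV
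for every LSP mass.
With the same inputs, Eq.~(\ref{sudden}) would reach only 0.42~GeV.
For a modulus, $T_\chi>1.4$~GeV means $m_\chi>5\times10^6\,c^{-1/3}$~GeV.
Read the other way, Eq.~(\ref{CMB}) allows the LSP to be less than 1\% of the dark matter
if $T_\chi=10$~MeV, $R\geq10^4$ and $\kappa=1$.

There is a related limit on sources of arbitrary time dependence.
Suppose that below some temperature $T$ the universe is radiation dominated and adiabatic,
and that $\sv\leq\kappa\sv_0$ there.
The derivation of Eq.~(\ref{Ubound}) with $\Omega=0$ gives $U\leq\kappa U_0$,
with $U_0$ evaluated at $T$.
Combining Eq.~(\ref{Ystar}) with the Planck limit for $f_{\rm eff}\geq0.15$, we get
\begin{equation}
	1-\frac{Y_\infty}{N(T)}<\frac\kappa f\,\frac{T}{0.41~{\rm GeV}} .
\end{equation}
For example, if $f=\kappa=1$, the number of LSPs produced by all mechanisms below 100~MeV
cannot exceed their present number by more than a third.

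\subsubsection{Gamma-ray flux from dwarf galaxies}

Dwarf spheroidal galaxies give stronger limits, which depend on the mass, the final state and the halo models.
We use three 95\% limits as benchmarks.
For $b\bar b$ we take $f^2\sv_0<2.2\times10^{-26}~{\rm cm^3/s}$ at 100~GeV,
where the six-year Fermi-LAT limit crosses the thermal cross section \cite{Fermi}.
For $\tau^+\tau^-$ at 2~TeV, the weaker of the two limits in the five-instrument combination is
$1.5\times10^{-24}~{\rm cm^3/s}$ \cite{Combined}.
For $W^+W^-$ at 1.09~TeV we take $4.0\times10^{-25}~{\rm cm^3/s}$ from the same combination.\footnote{
	Ref.~\cite{Wu} finds that the annihilation rate of a Higgsino of this mass is 0.038 of the weaker limit.
	We take that rate to be at most $1.5\times10^{-26}~{\rm cm^3/s}$.
}
Table~\ref{tab:T} shows the results.
Dwarf limits shift by factors of a few with the halo modeling \cite{Combined},
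and the entries scale inversely with them.

\begin{table}[htbp]
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & Planck & $b\bar b$ & $W^+W^-$ & $\tau^+\tau^-$ \\
$m_{\rm L}$ & any & 100~GeV & 1.09~TeV & 2~TeV \\
${\cal A}_{\rm max}$ & 21.3 & 2.2 & 3.7 & 7.5 \\ \hline
$R\geq10^2$ & 0.71 & 6.9 & 4.1 & 2.0 \\
$R\geq10^3$ & 1.1 & 10 & 6.4 & 3.1 \\
$R\geq10^4$ & 1.4 & 13 & 8.0 & 3.9 \\
$R\geq10^5$ & 1.6 & 15 & 9.4 & 4.6 \\
$R\geq10^6$ & 1.8 & 17 & 10 & 5.2
\end{tabular}
\end{ruledtabular}
\caption{Lower bounds on $T_\chi$ in GeV for $f=\kappa=1$ and $w_0=1/5$.
The limit ${\cal A}_{\rm max}$ is in units of $10^{-28}~{\rm cm^3\,s^{-1}\,GeV^{-1}}$,
with $f_{\rm eff}=0.15$ for Planck.}
\label{tab:T}
\end{table}

These numbers may be compared with the bound
$T_{\rm rh}\gtrsim18~{\rm GeV}\,(m_{\rm L}/{\rm GeV})^{-1/2}$ of Ref.~\cite{Allahverdi},
where $T_{\rm rh}$ is defined by $H=2\Gamma_\chi/3$.
In the convention of Eq.~(\ref{Tchi}) it reads 2.2~GeV at $m_{\rm L}=100$~GeV and 0.67~GeV at 1.09~TeV.
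For $R\geq10^4$ our bounds are about 6 and 12 times stronger.
A factor of 1.6 in each ratio comes from Eq.~(\ref{floor}), and the rest from newer data.
Note that the bound at 100~GeV is well above the freeze-out temperature $m_{\rm L}/20$.
The tail of the decay matters even when $T_\chi$ is a few times higher than that temperature.

\subsubsection{Coannihilation and resonant annihilation}

The particle model enters Eq.~(\ref{floor}) through $\kappa$,
which refers only to the late times $z\geq L$.
An enhancement which grows as the velocity decreases gives $\kappa\leq1$.
Coannihilation can give $\kappa>1$.
At tree level, the effective cross section of a degenerate multiplet is about $1.5\sv_0$ for the wino
and $3\sv_0$ for the Higgsino \cite{ADG}.
These values neglect the Sommerfeld effect and are only indicative.

A resonance needs more care.
The bino-like LSP of Ref.~\cite{NN} annihilates through a heavy Higgs boson $A$.
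If the pole lies just above threshold, thermal pairs reach it while present pairs do not,
and one might hope to hide the signal by tuning $m_A$.
We take the non-relativistic $s$-wave Breit-Wigner form
\begin{equation}
	\sigma v=\sv_0\,\frac{\delta^2+\gamma^2}{(\delta-\epsilon)^2+\gamma^2},
\end{equation}
where $\epsilon$ is the kinetic energy of the pair in its rest frame,
$\delta=m_A-2m_{\rm L}$ and $\gamma=\Gamma_A/2$.
Writing $\delta=(\delta-\epsilon)+\epsilon$ in the numerator, and using $2u/(u^2+\gamma^2)\leq1/\gamma$, we have
\begin{equation}
	\frac{\sigma v}{\sv_0}\leq1+\frac\epsilon\gamma+\frac{\epsilon^2}{(\delta-\epsilon)^2+\gamma^2}.
\end{equation}
In kinetic equilibrium $\epsilon$ has the distribution
$F=2\sqrt{\epsilon/\pi}\,T^{-3/2}e^{-\epsilon/T}$, with the mean $3T/2$.
The function $\epsilon^2F$ peaks at $\epsilon=5T/2$, where it is below $0.92\,T$.
The average of the last term is therefore at most $0.92\pi T/\gamma$.
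Hence, for every $\delta$,
\begin{equation}
	\sv\leq\sv_0\Big(1+\frac{9T}{\Gamma_A}\Big). \label{BW}
\end{equation}
Adding a velocity-independent channel preserves this inequality.

We insert Eq.~(\ref{BW}) into Eq.~(\ref{kdt}) and use $T\leq\theta$.
The new term contributes at most $18M_P^2\sv_0H/\{\Gamma_A[1-\omega(L)]\}$ to $U$.
Since $H/\Gamma_\chi\leq1/(bD)$ for $z\geq L$, Eq.~(\ref{Ubound}) and hence Eq.~(\ref{floor}) hold with
\begin{equation}
	\kappa=1+\frac{9\,T_\chi}{2\Gamma_A\sqrt{bD}}\leq1+1.34\,\frac{T_\chi}{\Gamma_A},
\end{equation}
where the last step is for $R\geq10^4$ and $w_0=1/5$.
For $f=1$ and $\Gamma_A\geq1$~GeV, Planck still requires $T_\chi>0.7$~GeV.
A limit ${\cal A}<3.7\times10^{-28}~{\rm cm^3\,s^{-1}\,GeV^{-1}}$ requires $T_\chi>2$~GeV.
Thus a resonance can hide the signal only if its width is much smaller than $T_\chi$.

\section{Conclusions} \label{sec:conclusion}

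We have turned the relation between non-thermal production and indirect detection into an inequality.
The relic abundance is given exactly by two variational principles.
For any history it lies within a sharp factor $(3+\sqrt5)/2$ of the best-timed sudden decay formula.
For an exponential decay it does not saturate,
and the annihilation signal obeys the mass-independent bound (\ref{floor}).
If the LSP is all of the dark matter, is overproduced by a factor $10^4$ or more,
and annihilates into quarks or weak bosons with a constant cross section,
the CMB requires $T_\chi>1.4$~GeV.
Dwarf galaxies require $T_\chi>8$~GeV and 13~GeV at our $W^+W^-$ and $b\bar b$ benchmarks.

These results do not exclude non-thermal dark matter altogether.
They say nothing when the branching fraction is so small that $R\simeq1$,
and little when present annihilation is $p$-wave suppressed or ends in invisible particles.
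The explicit bound (\ref{floor}) also assumes that no longer-lived field dilutes the LSPs afterward.
Eqs.~(\ref{varP}), (\ref{varJ}) and (\ref{sandwich}) remain valid in all these cases,
and can be applied once the history is specified.

\begin{thebibliography}{99}

\bibitem{Planck}
N.~Aghanim {\it et al.} [Planck Collaboration], Astron.\ Astrophys.\ {\bf 641}, A6 (2020).

\bibitem{Moroi}
T.~Moroi and L.~Randall, Nucl.\ Phys.\ B {\bf 570}, 455 (2000).

\bibitem{NN}
M.~Nagai and K.~Nakayama, arXiv:0807.1634.

\bibitem{Cohen}
T.~Cohen, M.~Lisanti, A.~Pierce and T.~R.~Slatyer, arXiv:1307.4082.

\bibitem{Fan}
J.~Fan and M.~Reece, JHEP {\bf 10}, 124 (2013), arXiv:1307.4400.

\bibitem{Aparicio}
L.~Aparicio, M.~Cicoli, B.~Dutta, F.~Muia and F.~Quevedo, arXiv:1607.00004.

\bibitem{Easther}
R.~Easther, R.~Galvez, O.~\"Ozsoy and S.~Watson, arXiv:1307.2453.

\bibitem{Blinov}
N.~Blinov, J.~Kozaczuk, A.~Menon and D.~E.~Morrissey, arXiv:1409.1222.

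\bibitem{Allahverdi}
R.~Allahverdi, M.~Cicoli, B.~Dutta and K.~Sinha, arXiv:1401.4364.

\bibitem{Nagano}
T.~Nagano and M.~Yamaguchi, arXiv:hep-ph/9805204.

\bibitem{Fukuda}
H.~Fukuda, Q.~Li, T.~Moroi and A.~Niki, arXiv:2410.15733.

\bibitem{Bender}
C.~M.~Bender and S.~Sarkar, arXiv:1203.1822;
L.~A.~Morrison, H.~H.~Patel and J.~F.~Ulbricht, arXiv:2009.04012.

\bibitem{Drees}
M.~Drees, H.~Iminniyaz and M.~Kakizaki, arXiv:hep-ph/0603165.

\bibitem{Hindmarsh}
M.~Hindmarsh, R.~Kirk and S.~M.~West, arXiv:1311.1637.

\bibitem{Cheung}
C.~Cheung, G.~Elor, L.~J.~Hall and P.~Kumar, arXiv:1010.0022.

\bibitem{Kane}
G.~L.~Kane, P.~Kumar, B.~D.~Nelson and B.~Zheng, arXiv:1502.05406.

\bibitem{Qball}
A.~G.~Cohen, S.~R.~Coleman, H.~Georgi and A.~Manohar, Nucl.\ Phys.\ B {\bf 272}, 301 (1986).

\bibitem{Doyle}
P.~G.~Doyle and J.~L.~Snell, {\it Random Walks and Electric Networks}
(Mathematical Association of America, 1984).

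\bibitem{Kotani}
S.~Kotani and S.~Watanabe, in {\it Functional Analysis in Markov Processes},
Lecture Notes in Math.\ {\bf 923}, 235 (Springer, 1982).

\bibitem{Borsanyi}
S.~Borsanyi {\it et al.}, Nature {\bf 539}, 69 (2016).

\bibitem{SPT}
C.~Trendafilova, F.~Ge, A.~R.~Khalife and C.~L.~Reichardt, arXiv:2610.37604.

\bibitem{Slatyer}
T.~R.~Slatyer, Phys.\ Rev.\ D {\bf 93}, 023527 (2016), arXiv:1506.03811.

\bibitem{Fermi}
M.~Ackermann {\it et al.} [Fermi-LAT Collaboration], Phys.\ Rev.\ Lett.\ {\bf 115}, 231301 (2015).

\bibitem{Combined}
S.~Abdollahi {\it et al.} [Fermi-LAT, HAWC, H.E.S.S., MAGIC and VERITAS Collaborations],
arXiv:2508.20229.

\bibitem{Wu}
L.~Wu, Y.~Zhang and B.~Zhu, arXiv:2609.01590.

\bibitem{ADG}
N.~Arkani-Hamed, A.~Delgado and G.~F.~Giudice, Nucl.\ Phys.\ B {\bf 741}, 108 (2006).

\end{thebibliography}

\end{document}
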